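\documentclass[oneside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{keylemma}[lemma]{Key Lemma}

\newcommand{\parbf}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\MM}{\mathbb{M}^{\kappa}}
\newcommand{\hinge}[3]{[#1\,{}^{#2}_{#3}]}
\newcommand{\ang}[3]{\measuredangle\hinge{#1}{#2}{#3}}
\newcommand{\mang}[3]{\tilde{\measuredangle}(#1\,{}^{#2}_{#3})}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\oc}[1]{\mathopen{]}#1\mathclose{]}}
\newcommand{\co}[1]{\mathopen{[}#1\mathclose{[}}

\begin{document}

\title{Globalization along one geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Petrunin's theorem:
a local lower curvature bound on a geodesic space becomes a global one on its completion.
\end{abstract}

\section*{Introduction}

Fix $\kappa\in\mathbb R$. We use the following terminology.

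\begin{itemize}
\item A \emph{geodesic} is a curve whose length equals the distance between its ends.
A metric space is \emph{geodesic} if each pair of its points is joined by a geodesic.
It is a \emph{length space} if each distance is the infimum of the lengths of joining curves.

\item $\MM$ is the model plane of curvature $\kappa$, and $\varpi$ is its diameter:
$\pi/\sqrt\kappa$ for $\kappa>0$ and $\infty$ otherwise.
The \emph{model angle} $\mang xyz$ is the angle corresponding to $x$ in a triangle of $\MM$ with side lengths $|xy|$, $|yz|$, $|zx|$.
It is defined when $y,z\ne x$ and $|xy|+|yz|+|zx|<2\varpi$.

\item A quadruple $(x;a,b,c)$ satisfies \emph{$\kappa$-comparison} if
\[\mang xab+\mang xbc+\mang xca\le 2\pi\]
or one of these terms is undefined.
An \emph{Alexandrov space with curvature $\ge\kappa$} is a complete length space in which every quadruple satisfies $\kappa$-comparison.
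\end{itemize}

\parbf{Theorem.}
\textit{Suppose that a geodesic space $X$ is covered by open sets, in each of which all quadruples satisfy $\kappa$-comparison.
Then its completion $\bar X$ is an Alexandrov space with curvature $\ge\kappa$.}
\medskip

This theorem is due to Petrunin \cite{petrunin}, who answered a question of Schroeder.
His proof merges comparison domains along a geodesic.
It uses radial curves (or, in a sketched alternative, the cat's cradle iteration), an ultrapower, and the globalization theorem for complete spaces \cite{akp,bgp}.
Li's generalization \cite{li} builds on the same lemmas.
The proof below needs none of these tools; it uses Alexandrov's lemma and the law of cosines.

The closest argument is the proof of Hu, Su and Wang \cite{hsw} for \emph{complete} spaces; see also \cite{wang}.
From it we take the notions of bad hinge and bad point, and the three moves (slide, reverse, slide) that carry a bad hinge toward a base point.
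In their proof the bad points may wander in the space, and completeness supplies a limit.
We show that they can be kept on one fixed geodesic, whose compactness then replaces completeness.
We also sharpen the reversing move; this removes their infinite subdivision and treats all $\kappa$ at once.

\medskip

Section~\ref{sec:start} recalls the standard local facts and reduces the theorem to a statement about hinges.
The moves are described in Section~\ref{sec:aux}, and Section~\ref{sec:proof} finishes the proof.

\section{Local facts and reformulation}\label{sec:start}

We write $[xy]$ for a chosen geodesic from $x$ to $y$; a reversed bracket, as in $\oc{xy}$ or $\oo{xy}$, excludes the endpoint.
A \emph{hinge} $\hinge xps$ is a pair of nonconstant geodesics $[xp]$, $[xs]$.

\parbf{The model plane.}
If two sides of a triangle in $\MM$ have fixed lengths in $(0,\varpi)$, then the third side is a strictly increasing function of the opposite angle.
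A classical consequence is \emph{Alexandrov's lemma} \cite{akp,bgp}:
if $\mang xps$ is defined, $w\in\oo{xp}$ and $w\ne s$, then
\begin{equation}\label{eq:alex}
\mang wxs+\mang wps\le\pi
\quad\Longrightarrow\quad
\mang xps\le\mang xws.
\end{equation}

Let $m$ be the solution of
\begin{equation}\label{eq:ode}
u''+\kappa u=1
\end{equation}
with $m(0)=m'(0)=0$; for example, $m(t)=t^2/2$ if $\kappa=0$.
We have $m'>0$ on $(0,\varpi)$.
By the law of cosines, $t\mapsto m(|\tilde p\,\tilde\sigma(t)|)$ solves \eqref{eq:ode} for every point $\tilde p$ and unit-speed geodesic $\tilde\sigma$ in $\MM$.

\parbf{Angles.}
Call an open ball $B(z,R)\subset X$ \emph{small} if $R<\varpi/6$ and all quadruples in $B(z,2R)$ satisfy $\kappa$-comparison.
Every point of $X$ is the center of a small ball.

Let $\hinge xps$ be a hinge with $x,p,s$ in a small ball $B(z,R)$; its sides lie in $B(z,2R)$.
There the premise of \eqref{eq:alex} always holds, being the $\kappa$-comparison for $(w;x,p,s)$.
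So $\mang x{p'}{s'}$ does not decrease as $p'\in\oc{xp}$ and $s'\in\oc{xs}$ move toward $x$.
Its limit is the \emph{angle} $\ang xps$, and
\begin{equation}\label{eq:local}
\mang xps\le\ang xps
\qquad\text{if $x,p,s$ lie in one small ball.}
\end{equation}
By shortening the sides, the angle is defined for every hinge in $X$.
Passing to the limit in the $\kappa$-comparison, we get
\begin{equation}\label{eq:three}
\ang xab+\ang xbc+\ang xca\le2\pi
\end{equation}
for any three geodesics issuing from $x$.
In particular, if two of them form one geodesic $[ab]$, then
\begin{equation}\label{eq:adjacent}
\ang xca+\ang xcb\le\pi.
\end{equation}

Finally, for any hinge $\hinge xps$ and the unit-speed parametrization $\sigma$ of $[xs]$ with $\sigma(0)=x$, we have the first variation inequality
\begin{equation}\label{eq:first}
|p\,\sigma(t)|\le|px|-t\cos\ang xps+o(t).
\end{equation}
Indeed, by \eqref{eq:local} it holds with $p$ replaced by a point $p'\in\oc{xp}$ close to $x$;
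now add $|pp'|$ to both sides and use the triangle inequality.

\parbf{Reformulation.}
Call a hinge $\hinge xps$ \emph{bad} if its model angle is defined and
\[\ang xps<\mang xps.\]
In this case $s\notin[xp]$ and $p\notin[xs]$, since otherwise the model angle would vanish.
We shall prove that
\begin{equation}\label{eq:goal}
\textit{$X$ has no bad hinges.}\tag{$*$}
\end{equation}

This implies the theorem.
By \eqref{eq:goal} and \eqref{eq:three}, every quadruple in $X$ satisfies $\kappa$-comparison.
The same follows for $\bar X$, since the model angle is a continuous function on an open set of triples.
Lastly, the completion of a length space is a length space.

\section{Auxiliary statements}\label{sec:aux}

Fix a point $p\in X$.
The first lemma slides the vertex of a bad hinge toward~$p$.
This step is standard; see for example \cite{hsw,ls}.

\begin{lemma}\label{lem:slide}
Let $\hinge xps$ be bad and $w\in\oo{xp}$.
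If $x,w,s$ lie in one small ball, then $\hinge wps$ is bad;
here $[wp]\subset[xp]$ and $[ws]$ is arbitrary.
\end{lemma}

\begin{proof}
We have $w\ne s$, and the perimeter of $pws$ is at most that of $pxs$; so $\mang wps$ is defined.
If $\hinge wps$ is not bad, then \eqref{eq:local} and \eqref{eq:adjacent} give
\[\mang wxs+\mang wps\le\ang wxs+\ang wps\le\pi.\]
By \eqref{eq:alex} and \eqref{eq:local}, we get $\mang xps\le\mang xws\le\ang xps$, a contradiction.
\end{proof}

The second lemma reverses the direction of the other side.
It sharpens \cite[Lemma 2.1]{hsw}; the proof is the usual maximum principle for equation \eqref{eq:ode}.

\begin{lemma}\label{lem:reverse}
Let $\hinge xps$ be bad.
Then there are a point $y\in\oo{xs}$ and a geodesic $[yp]$ such that $\hinge ypv$ is bad for every $v\in\co{xy}$;
here $[xy]$ and $[yv]$ are parts of $[xs]$.
\end{lemma}

\begin{proof}
Parametrize $[xs]$ with unit speed by $\sigma\colon[0,\ell]\to X$, starting at $x$.
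Set $f(t)=m(|p\,\sigma(t)|)$, and let $\tilde f$ be the corresponding function for the model triangle of $pxs$.
Note that $\ell$ and all the distances $|p\,\sigma(t)|$ lie in $(0,\varpi)$, since they are positive and at most half the perimeter of $pxs$.

The functions $f$ and $\tilde f$ agree at $0$ and $\ell$.
Since the hinge is bad, \eqref{eq:first} gives $f(t)<\tilde f(t)$ for small $t>0$.
Since $\ell<\varpi$, the function $h(t)=m''(t-\ell/2)$ is a positive solution of $h''+\kappa h=0$ on $[0,\ell]$.
Let $c>0$ be the maximum of $(\tilde f-f)/h$, and let $t_0\in(0,\ell)$ be the \emph{first} point where it is attained.
Then $u=\tilde f-ch$ solves \eqref{eq:ode}, and
\[u\le f\ \text{ on }[0,\ell],
\qquad u(t_0)=f(t_0),
\qquad u<f\ \text{ on }[0,t_0).\]

Set $y=\sigma(t_0)$ and choose any $[yp]$.
Draw in $\MM$ a unit-speed geodesic $\bar\sigma\colon[0,\ell]\to\MM$ and a point $\bar p$ so that the hinge at $\bar\sigma(t_0)$ with ends $\bar p$ and $\bar\sigma(0)$ has the same side lengths and angle as $\hinge ypx$.
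Set $\bar f(t)=m(|\bar p\,\bar\sigma(t)|)$.
Applying \eqref{eq:first} at $y$ in both directions, and using \eqref{eq:adjacent}, we get
\[u(t)\le f(t)\le\bar f(t)+o(|t-t_0|).\]
As $u(t_0)=\bar f(t_0)$, it follows that $u'(t_0)=\bar f'(t_0)$.
Both functions solve \eqref{eq:ode}, so $u=\bar f$.

Thus for $t<t_0$ and $v=\sigma(t)$ we have $|\bar p\,\bar\sigma(t)|<|pv|$.
This means that $\ang ypv<\mang ypv$;
the model angle is defined because the perimeter of $pyv$ is at most that of $pxs$.
\end{proof}

We say that hinges $\hinge{x_n}p{s_n}$ \emph{shrink} to $z\in X$ if $x_n\to z$ and $s_n\to z$.
Call $z$ a \emph{bad point} if some sequence of bad hinges $\hinge{x_n}p{s_n}$ shrinks to it.
The set of bad points is closed, and by \eqref{eq:local} it does not contain $p$.

\begin{keylemma}\label{lem:key}
Let bad hinges $\hinge{x_n}p{s_n}$ shrink to a point $z$ with $|pz|<\varpi$, and let $B$ be a small ball centered at $z$.
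If points $w_n\in\oo{x_np}$ converge to $w\in B\setminus\{p\}$, then $w$ is a bad point.
\end{keylemma}

\begin{proof}
Throughout, $n$ is large.
By Lemma~\ref{lem:slide}, the hinge $\hinge{w_n}p{s_n}$ is bad.
By Lemma~\ref{lem:reverse}, there is a bad hinge $\hinge{y_n}p{w_n}$ with $y_n\in\oo{w_ns_n}$.
Set $\varepsilon_n=|x_ns_n|$, so $\varepsilon_n\to0$.
The triangle inequality gives
\[|pw_n|+|w_ny_n|+|y_ns_n|
\le|px_n|+\varepsilon_n
\le|py_n|+|y_ns_n|+2\varepsilon_n.\]
Hence
\begin{equation}\label{eq:thin}
0\le|pw_n|+|w_ny_n|-|py_n|\le2\varepsilon_n
\qquad\text{and}\qquad
|py_n|\le|pz|+o(1).
\end{equation}

Since $w\ne p$, we get $|w_ny_n|<|py_n|$.
So there is $a_n\in\oo{y_np}$ with $|y_na_n|=|y_nw_n|$.
Both $y_n$ and $a_n$ are within distance $|s_nw_n|$ of $s_n$.
As $s_n\to z$ and $|s_nw_n|\to|zw|$, they lie in $B$.
By Lemma~\ref{lem:slide} again, the hinge $\hinge{a_n}p{w_n}$ is bad.

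It remains to show that these hinges shrink to $w$; that is, $|a_nw_n|\to0$.
If not, pass to a subsequence with $|a_nw_n|\ge\delta>0$.
Then $|y_nw_n|\ge\delta/2$, so $|y_nw_n|$ and $|y_np|$ stay in a compact subinterval of $(0,\varpi)$.
Therefore \eqref{eq:thin} implies $\mang{y_n}p{w_n}\to0$.
By \eqref{eq:local},
\[\mang{y_n}{a_n}{w_n}\le\ang{y_n}p{w_n}<\mang{y_n}p{w_n}\to0.\]
The distances $|y_na_n|=|y_nw_n|$ are bounded, so $|a_nw_n|\to0$, a contradiction.
\end{proof}

\section{The proof}\label{sec:proof}

\begin{proof}[Proof of \eqref{eq:goal}]
Suppose that $\hinge xps$ is bad.
Lemma~\ref{lem:reverse} provides a geodesic $[qp]$ and bad hinges $\hinge qp{v_n}$ that shrink to $q$ and all have $[qp]$ as a side.
In particular, $q$ is a bad point and $|pq|<\varpi$.

Let $z$ be the bad point of this geodesic closest to $p$; then $z\ne p$.
Choose a small ball $B$ centered at $z$ and a point $w\in B$ on $[qp]$, strictly between $z$ and $p$.
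We will show that $w$ is bad, contrary to the choice of $z$.

If $z=q$, apply the Key Lemma to the hinges $\hinge qp{v_n}$ with $w_n=w$.

If $z\ne q$, choose $b\in B$ on $[qp]$, strictly between $q$ and $z$.
Take any bad hinges $\hinge{x_n}p{s_n}$ shrinking to $z$.
For large $n$, let $w_n\in\oo{x_np}$ be the point with $|pw_n|=|pw|$.
Then $|x_nw_n|\to|zw|$, so $|zw_n|\to|zw|$ and eventually $w_n\in B$.
Further,
\[|bw|=|bp|-|pw_n|\le|bw_n|\le|bz|+|zw_n|\to|bw|.\]
Hence $\mang zb{w_n}\to\mang zbw=\pi$.
The $\kappa$-comparison for $(z;b,w,w_n)$ now gives $\mang zw{w_n}\to0$.
So $w_n\to w$, and the Key Lemma applies again.
\end{proof}

\section{Remarks}

\parbf{Branching.}
The last paragraph of the proof says that geodesics from $p$ cannot branch at $z$, even in the limit.
The idea of using non-branching at interior points of $[qp]$ comes from \cite[Lemma 2.5]{petrunin}, where whole geodesics are controlled by means of the ultrapower.
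We need to control only one point of each geodesic, and for this one quadruple suffices.

\parbf{Complete spaces.}
The proof of \eqref{eq:goal} takes place entirely in $X$ and uses neither local completeness nor local compactness.
It covers all triangles of perimeter less than $2\varpi$ directly, without lowering $\kappa$.
In particular, the globalization theorem for complete geodesic spaces is obtained here as a special case.

\end{document}
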